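\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sset}{\mathscr{S}}

\title{Procedural Mixture Sets without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  \citet{R25} derives the Shannon and Tsallis entropies from weak order,
  continuity, and independence on a procedural mixture set. This paper replaces
  independence by the requirement that indifferent elements can be substituted
  for each other. No monotonicity is assumed. Exactly three possibilities
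  remain: an entropy of finite order, the min-entropy, and saturation, in which
  some element absorbs every sufficiently small admixture. Saturated relations
  have a canonical scale. If its height is at least $3$, the relation is a
  capped min-entropy, and the constant $3$ is sharp. We also determine the sets
  of mixture weights at which it suffices to impose independence. The weights
  $1/2$ and $1/3$ are enough, and no single weight is.

  \medskip\noindent\textsc{Keywords:} Procedural value, mixture sets,
  substitution, R\'enyi entropy, min-entropy, decision times
\end{abstract}

\section{Introduction}

Entropy measures are decomposable: the entropy of a mixture of two distinct
populations can be computed from their shares and their entropies. This paper
shows that decomposability and continuity alone come very close to
characterizing them.

We work in the procedural mixture sets of \citet{R25}, where mixing is
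associative but $\mu a\oplus(1-\mu)a$ may differ from $a$. The main theorem of
that paper states that a continuous weak order satisfying independence is
represented by an entropy of order $r\in(0,\infty)$. Independence is used there
in its strong form, as an equivalence between weak preferences at every weight.
For ordinary mixture sets, \citet{HM53} need only that indifference is
preserved, and only at the weight $1/2$. Rommeswinkel notes that their argument
relies on $\mu a\oplus(1-\mu)a=a$. We determine what each of the two weakenings
does in the procedural setting.

Our first result assumes only that indifference is preserved. The relation is
then an entropy of finite order, or a min-entropy, or it is saturated. A weak
form of local nonsatiation therefore characterizes the whole range
$r\in(0,\infty]$. It also follows that the conclusion of \citet{R25} holds as
soon as a single pair of elements stays distinguishable in all mixtures.

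The second result describes saturation. We attach a height $M\in(1,\infty]$ to
each saturated relation. For $M\geq3$ the relation is a min-entropy with a cap.
For every $M<3$ there is an infinite-dimensional family of further solutions.

The third result concerns the weights. Independence at a set of weights yields
the entropy representation if and only if these weights are not all integer
powers of one number. In particular, the axiom of \citet{HM53} in its original
form is insufficient.

Section~\ref{sec:example} illustrates the three cases with decision times.
Sections~\ref{sec:main}, \ref{sec:saturation}, and~\ref{sec:weights} state the
three results. Earlier work is discussed in Section~\ref{sec:literature}, and
Section~\ref{sec:conclusion} concludes. All proofs are in the appendices.

\section{Introductory Example}\label{sec:example}

Following \citet{R25}, describe a decision by its vector $p$ of choice
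probabilities, ignoring zeros and the order of the entries. Let $\mathscr{P}$
be the set of these vectors, and let $u_n$ be the uniform vector of length $n$.
Two decisions are combined by listing the options of both:
\[
  \mu p\oplus(1-\mu)p'=(\mu p_1,\ldots,\mu p_n,(1-\mu)p'_1,\ldots,(1-\mu)p'_m).
\]
Figure~\ref{fig:times} shows deliberation times under three rules. Rule~A is
the Shannon entropy in bits, as in the law of \citet{Hick52}. Rule~B is the
min-entropy $-\log_2\max_ip_i$, under which only the leading option matters.
Rule~C is rule~B with a deadline of two seconds.

\begin{figure}[ht]
  \centering
  \begin{tabular}{c|ccc}
    Choice probabilities & Rule A & Rule B & Rule C\\ \hline
    $u_1$ & 0 & 0 & 0\\
    $u_2$ & 1 & 1 & 1\\
    $(1/2,1/4,1/4)$ & 1.5 & 1 & 1\\
    $u_4$ & 2 & 2 & 2\\
    $u_8$ & 3 & 3 & 2
  \end{tabular}
  \caption{Deliberation Times under Three Decomposable Rules}
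  \label{fig:times}
\end{figure}

Under each rule, the time of a combined decision is a function of $\mu$ and the
times of its two parts. Only rule~A satisfies independence. Indeed, replacing
one copy of $u_1$ in $u_2=\frac12u_1\oplus\frac12u_1$ by the slower $u_2$ gives
$(1/2,1/4,1/4)$, which takes no longer under B or C.

Decomposability is nevertheless restrictive. If we put the deadline on rule~A,
then $u_4$ and $u_8$ take equally long, while $0.1u_4\oplus0.9u_1$ and
$0.1u_8\oplus0.9u_1$ do not. The three rules represent the three cases of our
main theorem.

\section{Procedural Mixtures and Substitution}\label{sec:main}

The first two definitions are those of \citet{R25}.

\begin{definition}[Procedural Mixture Set]
  Let $\approx$ be an equivalence relation on a set $\Sset$, and let
  $\mu a\oplus(1-\mu)b\in\Sset$ be defined for $a,b\in\Sset$ and $\mu\in[0,1]$.
  We call $\langle\Sset,\oplus,\approx\rangle$ a procedural mixture set if
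  \begin{gather*}
    1a\oplus0b\approx a,\qquad
    \mu a\oplus(1-\mu)b\approx(1-\mu)b\oplus\mu a,\\
    (1-\lambda)\left[\tfrac{\mu}{1-\lambda}a\oplus
      \tfrac{1-\lambda-\mu}{1-\lambda}b\right]\oplus\lambda c
    \approx\mu a\oplus(1-\mu)\left[\tfrac{1-\lambda-\mu}{1-\mu}b\oplus
      \tfrac{\lambda}{1-\mu}c\right]
  \end{gather*}
  whenever the mixtures are defined.
\end{definition}

Let $\succsim$ be a binary relation on $\Sset$ with symmetric part $\sim$ and
asymmetric part $\succ$. It is \emph{nontrivial} if $\succ$ is nonempty.

\begin{definition}[Mixture Entropy]
  We call $\succsim$ a mixture entropy value if it is represented by some
  $U:\Sset\to\R$ that satisfies, for constants $r\in(0,\infty)$ and $q\in\R$,
  \begin{equation}\label{eq:entropy}
    U(\mu a\oplus(1-\mu)b)=\mu^rU(a)+(1-\mu)^rU(b)+qH_r(\mu,1-\mu).
  \end{equation}
  Here $H_1(p)=-\sum_ip_i\ln p_i$ is the Shannon entropy, and
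  $H_r(p)=(1-\sum_ip_i^r)/(r-1)$ for $r\neq1$ is the Tsallis entropy.
\end{definition}

\begin{definition}[Mixture Min-Entropy]
  We call $\succsim$ a mixture min-entropy value if it is represented by $V$ or
  by $-V$, where $V:\Sset\to[0,\infty)$ satisfies
  \begin{equation}\label{eq:max}
    V(\mu a\oplus(1-\mu)b)=\max\{\mu V(a),(1-\mu)V(b)\}.
  \end{equation}
\end{definition}

Equation~\eqref{eq:max} is the case $r=\infty$: for $q=0$ and $U=V^r$,
\eqref{eq:entropy} combines $\mu V(a)$ and $(1-\mu)V(b)$ by the $\ell^r$ norm.

\begin{definition}[Saturation]
  The relation is saturated at $e\in\Sset$ if, for each $a\in\Sset$, we have
  $\mu a\oplus(1-\mu)e\sim e$ for all sufficiently small $\mu>0$. It is
  saturated if this holds at some $e$.
\end{definition}

Ruling out saturation is a weak form of local nonsatiation. We keep two of the
axioms of \citet{R25}.

\begin{axiom}[Weak Order]\label{ax:order}
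  The relation $\succsim$ is transitive and complete.
\end{axiom}
\begin{axiom}[Continuity]\label{ax:cont}
  Given $a,b,c$, the weights $\mu$ with $\mu a\oplus(1-\mu)b\succsim c$ form a
  closed set, and so do those with $c\succsim\mu a\oplus(1-\mu)b$.
\end{axiom}

The third axiom of that paper is \emph{independence}: for all $a,a',b$ and all
$\mu\in(0,1)$,
\begin{equation}\label{eq:indep}
  a\succsim a'\quad\Longleftrightarrow\quad
  \mu a\oplus(1-\mu)b\succsim\mu a'\oplus(1-\mu)b.
\end{equation}
We replace it by the following consequence.

\begin{axiom}[Substitution]\label{ax:sub}
  If $a\sim a'$, then $\mu a\oplus(1-\mu)b\sim\mu a'\oplus(1-\mu)b$ for all $b$
  and all $\mu\in(0,1)$.
\end{axiom}

Substitution says only that mixing is well defined on indifference classes. It
does not require the resulting operation to be monotone, injective, or
continuous in the elements that are mixed.

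\begin{theorem}\label{thm:main}
  Let $\langle\Sset,\oplus,\sim\rangle$ be a procedural mixture set, and let
  $\succsim$ be nontrivial and satisfy Axioms~\ref{ax:order}--\ref{ax:sub}.
  Then exactly one of the following holds.
  \begin{enumerate}
  \item $\succsim$ is a mixture entropy value.
  \item $\succsim$ is a mixture min-entropy value.
  \item $\succsim$ is saturated.
  \end{enumerate}
  In the first case, any other representation $(U',r',q')$ has $r'=r$,
  $U'=\alpha U+\beta$, and $q'=\alpha q+(r-1)\beta$ for some $\alpha>0$ and
  $\beta\in\R$.\footnote{\citet{R25} states the last equation for $r\neq1$
  without the factor $r-1$. The factor is needed under the present
  normalization of $H_r$.} In the second case, $V$ is unique up to a positive
  factor.
\end{theorem}

The first two cases clearly imply the axioms. We therefore obtain a
characterization of all orders $r\in(0,\infty]$.

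\begin{corollary}\label{cor:range}
  For a nontrivial relation on a procedural mixture set
  $\langle\Sset,\oplus,\sim\rangle$, the following are equivalent.
  \begin{enumerate}
  \item $\succsim$ satisfies Axioms~\ref{ax:order}--\ref{ax:sub} and is not
    saturated.
  \item $\succsim$ is a mixture entropy value or a mixture min-entropy value.
  \end{enumerate}
\end{corollary}

The finite orders are singled out by a condition on one pair of elements.

\begin{corollary}\label{cor:pair}
  For a nontrivial relation on a procedural mixture set
  $\langle\Sset,\oplus,\sim\rangle$, the following are equivalent.
  \begin{enumerate}
  \item $\succsim$ satisfies Axioms~\ref{ax:order}--\ref{ax:sub}, and there is a
    pair $a,a'$ such that $\mu a\oplus(1-\mu)b\not\sim\mu a'\oplus(1-\mu)b$ for
    all $b$ and all $\mu\in(0,1)$.
  \item $\succsim$ satisfies Axioms~\ref{ax:order} and~\ref{ax:cont} and
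    independence.
  \item $\succsim$ is a mixture entropy value.
  \end{enumerate}
\end{corollary}

The equivalence of the last two statements is Theorem~1 of \citet{R25}. Our
proof does not use it.

\begin{example}
  For decision times, saturation is excluded by the qualitative content of
  Hick's law: choosing among more equally likely options takes longer. The next
  corollary makes this precise. It uses the \citet{Renyi61} entropies
  $R_r(p)=(1-r)^{-1}\ln\sum_ip_i^r$, with $R_1=H_1$ and
  $R_\infty(p)=-\ln\max_ip_i$.
\end{example}

\begin{corollary}\label{cor:renyi}
  Let $\tau:\mathscr{P}\to\R$ be continuous on each closed probability simplex,
  with $\tau(u_n)$ strictly increasing in $n$. The following are equivalent.
  \begin{enumerate}
  \item $\tau(\mu p\oplus(1-\mu)p')$ depends only on $\mu$, $\tau(p)$, and
    $\tau(p')$.
  \item $\tau=T\circ R_r$ for some $r\in(0,\infty]$ and some continuous,
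    strictly increasing $T$.
  \end{enumerate}
\end{corollary}

\section{Saturation}\label{sec:saturation}

Suppose that $\succsim$ is nontrivial, satisfies
Axioms~\ref{ax:order}--\ref{ax:sub}, and is saturated at $e$. Measure each
element by how far it must be diluted before it is absorbed:
\begin{equation}\label{eq:scale}
  V(a)=\frac{1}{\max\{\mu\in(0,1]:\mu a\oplus(1-\mu)e\sim e\}}.
\end{equation}
We call $\{a:a\succ e\}$ the \emph{upper side} and $\{a:e\succ a\}$ the
\emph{lower side}. The \emph{height} $M\in(1,\infty]$ of the relation is the
smallest supremum of $V$ over a nonempty side. The natural analogue of
\eqref{eq:max} is the \emph{capped min-entropy} formula
\begin{equation}\label{eq:cap}
  V(\mu a\oplus(1-\mu)b)=\max\{1,\mu V(a),(1-\mu)V(b)\}.
\end{equation}

\begin{theorem}\label{thm:saturation}
  Under these assumptions, $e$ is unique up to indifference. The relation is
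  represented by $V$ on $\{a:a\succsim e\}$ and by $-V$ on
  $\{a:e\succsim a\}$. Moreover:
  \begin{enumerate}
  \item Formula \eqref{eq:cap} holds whenever $(1-\mu)V(b)<(1-1/M)\mu V(a)$.
  \item If $M\geq3$, then one side is empty and \eqref{eq:cap} holds for all
    $a,b,\mu$.
  \item For each $M\in(1,3)$ there are procedural mixture sets with such
    relations, of height $M$ and with one side empty, that violate
    \eqref{eq:cap}. They include a pairwise nonisomorphic family indexed by all
    continuous functions from one nondegenerate interval into another.
  \end{enumerate}
\end{theorem}

\begin{example}
  Rule~C has $V(p)=\max\{1,4\max_ip_i\}$ and height $4$. By the theorem,
  decision times with a deadline that are saturated there and have height at
  least $3$ must follow the min-entropy until the deadline.

  At small heights both sides can be nonempty. Let options come in two kinds,
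  and give a decision the value $\pm\max\{0,\max_ip_i-1/2\}$, where the sign is
  the kind of its most likely option. An option with a majority in a mixture
  also has a majority in its own part. Substitution therefore holds, and the
  height is $2$.
\end{example}

\section{Independence at Few Weights}\label{sec:weights}

We now impose \eqref{eq:indep} only for $\mu$ in a nonempty set
$\Lambda\subseteq(0,1)$. Indifferent elements are then not known to be
interchangeable inside a mixture. We therefore take the mixture identities to
be equalities, as they are on $\mathscr{P}$.

\begin{theorem}\label{thm:weights}
  The following are equivalent.
  \begin{enumerate}
  \item On every procedural mixture set $\langle\Sset,\oplus,=\rangle$, each
    relation satisfying Axioms~\ref{ax:order} and~\ref{ax:cont} and
    \eqref{eq:indep} for all $\mu\in\Lambda$ is a mixture entropy value.
  \item There is no $\lambda\in(0,1)$ with
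    $\Lambda\subseteq\{\lambda,\lambda^2,\lambda^3,\ldots\}$.
  \end{enumerate}
\end{theorem}

\begin{example}
  Independence at $1/2$ and $1/3$ suffices. The weight $1/2$ alone does not. The
  function $\sum_ip_i\sin^2(\pi\log_2p_i)$ satisfies \eqref{eq:indep} at
  $\mu=1/2$, and with it all axioms of \citet{HM53} on the relation, but it
  oscillates along the uniform vectors.
\end{example}

\section{Literature}\label{sec:literature}

The closest work is \citet{R25}, which supplies the framework, the
representation \eqref{eq:entropy}, and the application to decision times. Two
further literatures are related.

\subsection{Characterizations of Entropy}

\citet{Faddeev56} prescribes the formula by which entropy decomposes.
\citet{Luce08} derive entropy terms in the utility of gambles using an
additional operation of joint receipt. \citet{Lazarev26} assumes that disjoint
sums are evaluated by a strictly monotone quasi-arithmetic mean. For inequality
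indices, \citet{Shorrocks84} leaves the aggregation rule unspecified but
requires it to be continuous and strictly increasing.

\citet[Theorem~7.4.3]{Leinster21} is the nearest predecessor of
Corollary~\ref{cor:renyi}. He characterizes the exponentials of the R\'enyi
entropies, including the min-entropy, by axioms that include a weakly monotone
form of decomposability and a replication principle. We assume neither of these
two. However, he requires continuity only in positive probabilities and so also
obtains the orders $r\leq0$, which Axiom~\ref{ax:cont} excludes.

\citet{BB26} study continuous entropies of the form $\sum_ig(p_i)$ that are
unbounded above. They show that consistency under uniform refinement at two
multiplicatively independent sizes forces the Shannon or Tsallis form, while
one size admits log-periodic solutions. Theorem~\ref{thm:weights} exhibits the
same phenomenon for mixture weights, with no additive form or numerical
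representation assumed. Our counterexample is of the same log-periodic type as
theirs.

\subsection{Mixture Sets and Associative Operations}

Attaching a mass to each element and passing to differences is the classical
way to embed a mixture set in a vector space \citep{Stone49,Hausner54}. We use
this device without the distributive law for sums of scalars.
\citet{Bohnenblust40} shows that the continuous, monotone, homogeneous,
associative, and symmetric operations on the half-line are, after
normalization, the $\ell^r$ sums and the maximum. This anticipates the first two
cases of Theorem~\ref{thm:main}. \citet{FM97} describe decomposable means
without strict monotonicity. Both papers assume a real scale on which the
operation is continuous and weakly monotone. Most of our proof serves to
construct a scale without these assumptions.

\section{Conclusion}\label{sec:conclusion}

On a procedural mixture set, a continuous weak order for which mixing is well
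defined on indifference classes is an entropy of some order in $(0,\infty]$
unless it is saturated. Away from saturation, monotonicity in the components of
a mixture is thus a consequence of decomposability. Saturated relations of
height at least $3$ are also completely determined. We do not list all
saturated relations of smaller height. Theorem~\ref{thm:saturation} confines
their departures from \eqref{eq:cap} to mixtures whose components have
comparable weighted values, and it shows that any list must involve arbitrary
functions.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $X=\Sset/{\sim}$, with the induced linear order and its order topology. By
substitution and commutativity, $\oplus$ is well defined on $X$, where the
mixture identities are equalities. A point of $X$ is \emph{interior} if it is
neither the least nor the greatest element.

Let $C$ consist of $0$ and the formal multiples $ta$ with $t>0$ and $a\in X$. We
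call $|ta|=t$ the \emph{mass} and $[ta]=a$ the \emph{shape}, and we identify $a$
with $1a$. Put $s(ta)=(st)a$, $0x=0$, $x+0=0+x=x$, and
\[
  sa+tb=(s+t)\left(\tfrac{s}{s+t}a\oplus\tfrac{t}{s+t}b\right).
\]
Then $C$ is a commutative monoid, mass is additive, and $t(x+y)=tx+ty$. In
general $sx+tx\neq(s+t)x$. We write $x<y$ if $|x|=|y|>0$ and $[x]<[y]$.

Axiom~\ref{ax:cont} says that for $x,y\neq0$ the path $t\mapsto[x+ty]$ is
continuous on $[0,\infty)$ and tends to $[y]$ as $t\to\infty$. For two
continuous paths in a linear order, the set on which the first lies strictly
below the second is open. Hence the set on which they agree is closed, and they
cannot exchange ranks without meeting. In particular, paths take all
intermediate values, injective paths are strictly monotone, $X$ is densely
ordered, and each interval $[u,v]\subseteq X$ is compact. We refer to these
facts as continuity.

\begin{lemma}\label{lem:cross}
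  If $x<x'$ and $y<y'$, then $x+ty'=x'+ty$ for some $t>0$.
\end{lemma}
\begin{proof}
  The two sides have equal mass. The left side is smaller at $t=0$ and larger
  for large $t$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
  Either $C$ is cancellative, or for all $b,b'\in X$ there is $z\neq0$ with
  $z+b=z+b'$.
\end{lemma}
\begin{proof}
  Suppose $x+c=x'+c$ with $x<x'$, and let $b<b'$. Lemma~\ref{lem:cross} gives
  $t>0$ with $x+c+tb'=x'+c+tb=x+c+tb$. Take $z=t^{-1}(x+c)$.
\end{proof}

\subsection{The Cancellative Case}

\begin{lemma}\label{lem:cancel}
  If $C$ is cancellative, then $\succsim$ is a mixture entropy value.
\end{lemma}
\begin{proof}
  If $x<x'$, the paths $[x+ty]$ and $[x'+ty]$ never meet, so $x+y<x'+y$. Embed
  $C$ in its group of differences, and let $G=\{x'-x:|x|=|x'|\}$ and
  $P=\{x'-x:x<x'\}$. Then $0\notin P$, $P+P\subseteq P$, and
  $G=P\cup\{0\}\cup-P$. Thus $G$ is a linearly ordered abelian group with
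  positive cone $P$. Each $t>0$ acts on it by the order automorphism
  $t\cdot(x'-x)=tx'-tx$.

  Fix $b<b'$ and put $g=b'-b$. By Lemma~\ref{lem:cross},
  $P=\{t\cdot g:t>0\}$. The inequality $t\cdot g<x'-x$ is equivalent to
  $x+tb'<x'+tb$, which is an open condition on $t\geq0$. The same holds for the
  reverse inequality. So $t\mapsto t\cdot g$ is continuous, and $G$ is connected
  in its order topology. It is therefore Dedekind complete and densely ordered,
  hence Archimedean. By the theorem of \citet{Holder01}, an Archimedean ordered
  group embeds in $(\R,+)$, and connectedness lets us identify $G$ with $\R$.

  Each $t$ now acts as multiplication by a number $A(t)$, which is positive for
  $t>0$. The function $A$ is multiplicative and continuous on $[0,\infty)$, with
  $A(0)=0$. Hence $A(t)=t^r$ for some $r\in(0,\infty)$.

  Fix $a_0\in X$ and let $U(a)=a-a_0\in G=\R$. This function represents the
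  order, and
  \[
    U(\mu a+(1-\mu)b)=\mu^rU(a)+(1-\mu)^rU(b)+h(\mu),
  \]
  where $h(\mu)=\mu a_0+(1-\mu)a_0-a_0=h(1-\mu)$.

  Suppose $r\neq1$ and put $s(\mu)=\mu^r+(1-\mu)^r$. The maps
  $a\mapsto\mu a+(1-\mu)a$ commute with one another.\footnote{This use of
  commuting products is a known route to the Tsallis entropy; see
  \citet[Section~4.1]{Leinster21}.} Applying those with weights $\mu$ and $1/2$
  to $a_0$ in both orders gives
  $s(\mu)h(1/2)+h(\mu)=s(1/2)h(\mu)+h(1/2)$. Since $s(1/2)\neq1$, the function
  $h$ is a multiple of $1-s$, which proves \eqref{eq:entropy}.

  Suppose $r=1$ and put $k(t)=a_0+ta_0-(1+t)a_0\in\R$. Comparing $k(t)$ with
  $x'-x$ amounts to comparing $x+a_0+ta_0$ with $x'+(1+t)a_0$, so $k$ is
  continuous on $[0,\infty)$. Thus $h(\mu)=\mu k((1-\mu)/\mu)$ is continuous on
  $(0,1]$, and by symmetry on $[0,1]$. The function
  $I(p)=U(p_1a_0+\cdots+p_na_0)$ is symmetric, $I(\mu,1-\mu)=h(\mu)$ is
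  continuous, and
  \[
    I(\mu p_1,(1-\mu)p_1,p_2,\ldots,p_n)=I(p_1,\ldots,p_n)+p_1I(\mu,1-\mu).
  \]
  By the theorem of \citet{Faddeev56}, a function on probability vectors with
  these three properties is a real multiple of $H_1$. This proves
  \eqref{eq:entropy}.
\end{proof}

\subsection{The Noncancellative Case}

Throughout this subsection, $C$ is not cancellative. We first show that the
shape of a small admixture does not matter. This will let us define dilution by
a shapeless admixture, from which we construct the scale $V$.

Say that $z\neq0$ \emph{fits into} $p\in X$ \emph{at scale} $\lambda>0$ if
$p=\lambda z+w$ for some $w\in C$.

\begin{lemma}\label{lem:fit}
  Let $z\neq0$, and let $L=[p_1,p_2]$ consist of interior points.
  \begin{enumerate}
  \item There is $\lambda_0>0$ such that $z$ fits into each $p\in L$ at some
    scale $\lambda\geq\lambda_0$.
  \item For each $p\in L$, the scales at which $z$ fits into $p$ are dense in
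    some interval $(0,\lambda_1)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $u<p_1$ and $v>p_2$. For all large $T$ we have $[z+Tu]<p_1$ and
  $[z+Tv]>p_2$. The shape $[z+su+tv]$ is continuous in $s$ and in $t$
  separately. It therefore takes every value in $L$ along any path in
  $[0,\infty)^2$ from $(T,0)$ to $(0,T)$ that consists of finitely many
  horizontal and vertical segments. Where it equals $p$, the element $z$ fits
  into $p$ at scale $1/(|z|+s+t)$. The path along the axes proves the first
  claim. Staircases arbitrarily close to the line $s+t=T$ prove the second.
\end{proof}

For $z\neq0$ and an interval $K=[u,v]$, let $\rho_K(z)$ be the supremum of all
$\delta\geq0$ such that $z+tb=z+tb'$ for all $b,b'\in K$ and $t\leq\delta$. Then
\begin{equation}\label{eq:rho}
  \rho_K(z+w)\geq\rho_K(z),\qquad\rho_K(\lambda z)=\lambda\rho_K(z)
  \quad(\lambda>0).
\end{equation}
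Call $z$ \emph{blind} if $\rho_K(z)>0$ for every $K$. If $z$ is blind, so are
$z+w$ and $\lambda z$ for $\lambda>0$.

\begin{lemma}\label{lem:blind}
  For every $K=[u,v]$ and every closed interval $L=[p_1,p_2]$ of interior
  points, $\inf_{p\in L}\rho_K(p)>0$. In particular, interior points are blind.
\end{lemma}
\begin{proof}
  We may assume $u<v$. By \eqref{eq:rho} and the first part of
  Lemma~\ref{lem:fit}, it suffices to find one element at which $\rho_K$ is
  positive. Fix an interior point $p$.

  Given $b,b'\in X$, Lemma~\ref{lem:dichotomy} provides $z\neq0$ with
  $z+b=z+b'$. Then $p+\lambda b=p+\lambda b'$ at every scale at which $z$ fits
  into $p$. By the second part of Lemma~\ref{lem:fit} and continuity,
  \begin{equation}\label{eq:germ}
    p+\lambda b=p+\lambda b'\quad\text{for all sufficiently small }\lambda.
  \end{equation}

  We make this uniform on some interval of shapes. Let
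  \[
    E_n=\{s\in[0,n]:p+tu+tsv=p+t(1+s)u\text{ for all }t\in[0,1/n]\}.
  \]
  These sets are compact by continuity, and they cover $[0,\infty)$ by
  \eqref{eq:germ}. Their images under $s\mapsto[u+sv]$ are compact and, together
  with $\{v\}$, cover the compact Hausdorff space $K$. By Baire's theorem, the
  image of some $E_n$ contains a nonempty open interval $J$. For $z=3np$ it
  follows that $z+x=z+|x|u$ whenever $[x]\in J$ and $|x|\leq3$.

  Pick $j\in J$ and $\eta\in(0,1]$ such that $[j+su]$ and $[j+sv]$ lie in $J$
  for all $s\leq\eta$. For $s,t\leq\eta$, two applications of the preceding
  property give
  \[
    z+j+su+tv=z+(1+s)j+tv=z+(1+s+t)j.
  \]
  Every $x$ with $[x]\in K$ has the form $su+tv$ with $s+t=|x|$. Hence
  $\rho_K(z+j)\geq\eta$.
\end{proof}

\begin{lemma}\label{lem:flow}
  There are maps $\Phi_t$, $t\geq0$, of the set of blind elements into itself,
  with $\Phi_0z=z$ and $|\Phi_tz|=|z|+t$, such that:
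  \begin{enumerate}
  \item $\Phi_s\Phi_t=\Phi_{s+t}$, $\Phi_t(z+w)=\Phi_tz+w$, and
    $\lambda\Phi_tz=\Phi_{\lambda t}(\lambda z)$ for $\lambda>0$.
  \item $t\mapsto[\Phi_tz]$ is continuous.
  \item For each $b\in X$ there is an interval $K_b$ such that $z+tb=\Phi_tz$
    whenever $z$ is blind and $t<\rho_{K_b}(z)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix $b_0\in X$ and an interval $K=[u,v]$ containing the compact set
  $\{\mu b_0+(1-\mu)b_0:\mu\in[0,1]\}$. For blind $z$, put
  \[
    \Phi_tz=z+t_1b_0+\cdots+t_nb_0,\qquad\text{where }\textstyle\sum_it_i=t
    \text{ and }0\leq t_i<\rho_K(z).
  \]
  If $s+s'<\rho_K(z)$, then $z+sb_0+s'b_0=z+(s+s')b_0$. So the sum is unchanged
  when some $t_i$ is split in two. Any two partitions of $[0,t]$ have a common
  refinement, and thus $\Phi_tz$ is well defined.

  The identities in the first claim follow by using sufficiently fine
  partitions. The second claim holds because
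  $\Phi_tz=\Phi_{t_0}z+(t-t_0)b_0$ whenever $0\leq t-t_0<\rho_K(z)$. For the
  third, let $K_b$ contain $K$ and $b$.
\end{proof}

For blind $a\in X$ and $\mu\in(0,1]$, define the dilution
$D_\mu a=\Phi_{1-\mu}(\mu a)\in X$. By Lemma~\ref{lem:flow},
$D_\lambda D_\mu=D_{\lambda\mu}$, and the \emph{orbit} $\mu\mapsto D_\mu a$ is
continuous. A blind $e\in X$ is \emph{fixed} if $D_\mu e=e$ for all $\mu$.

\begin{lemma}\label{lem:periodic}
  If some orbit is not injective, then there is a fixed point, and $\succsim$ is
  saturated.
\end{lemma}
\begin{proof}
  A repeated value $e$ of an orbit satisfies $D_\lambda e=e$ for some
  $\lambda<1$. Put $\kappa=\sqrt\lambda$. The paths $\nu\mapsto D_\nu e$ and
  $\nu\mapsto D_{\kappa\nu}e$ exchange their values between $\nu=\kappa$ and
  $\nu=1$, so they meet at some $\nu\in[\kappa,1]$. Applying $D_{\lambda/\nu}$
  gives $e=D_\kappa e$. By iteration, $D_\mu e=e$ for a dense set of $\mu$, so
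  $e$ is fixed. For each $a$ and all small $t$ we then have
  $e+ta=\Phi_te=(1+t)e$. This is saturation at $e$.
\end{proof}

We may now assume that all orbits are injective, and hence strictly monotone.

\begin{lemma}\label{lem:scale}
  After reversing the order if necessary, there is a strictly increasing map $V$
  of $X$ onto an interval of $[0,\infty]$ such that $0<V(a)<\infty$ and
  $V(D_\mu a)=\mu V(a)$ for all blind $a\in X$.
\end{lemma}
\begin{proof}
  All orbits have the same direction. Otherwise $D_{1/2}a<a$ and $b<D_{1/2}b$
  for some blind $a,b$, and Lemma~\ref{lem:cross} gives $t>0$ with
  \[
    a+tb=D_{1/2}a+tD_{1/2}b=(1+t)D_{1/2}[a+tb].
  \]
  This contradicts the injectivity of the orbit of $[a+tb]$. We may therefore
  assume that every orbit is increasing in $\mu$. In particular, a least element
  of $X$ is not blind.

  Next, let $a$ be blind and $p$ interior. We claim that $D_\mu a<p$ for small
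  $\mu$. If not, the points $D_\mu a$ with $\mu\leq1/2$ lie in the interval
  $[p,D_{1/2}a]$ of interior points. By Lemmas~\ref{lem:blind}
  and~\ref{lem:flow}, there is a single $\delta>0$ with
  $D_\mu a+\delta a=\Phi_\delta D_\mu a$ for all $\mu\leq1/2$. That is,
  \[
    \Phi_{1-\mu}(\delta a+\mu a)=\Phi_{1-\mu+\delta}(\mu a).
  \]
  For small $\mu$ we have $\delta a+\mu a=\Phi_\mu(\delta a)$, so the left side
  is $\Phi_1(\delta a)$. Comparing shapes gives
  $D_{\delta/(1+\delta)}a=D_{\mu/(1+\delta)}a$, again contradicting injectivity.

  Thus the orbit of a blind point passes through every interior point below it.
  Fix an interior $p$. For blind $a$, choose $\mu,\nu$ with $D_\mu a=D_\nu p$
  and put $V(a)=\nu/\mu$. Injectivity of the orbits makes this well defined, and
  $V(D_\mu a)=\mu V(a)$. It follows that $V$ is strictly increasing on the blind
  points and that its range is an interval with infimum $0$. Give a least
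  element of $X$ the value $0$. Give a greatest element that is not blind the
  supremum of $V$ over the interior points.
\end{proof}

\begin{lemma}\label{lem:max}
  The function $V$ is finite and satisfies \eqref{eq:max}.
\end{lemma}
\begin{proof}
  As an order isomorphism onto an interval, $V$ is continuous. Put
  $V(ta)=tV(a)$. Then $V(\Phi_tz)=V(z)$ for blind $z$, and a nonzero element is
  determined by its mass and its value. So if two blind elements have the same
  value, the heavier is the image of the lighter under some $\Phi_t$. Since
  $\Phi_tx+y=\Phi_t(x+y)$, the formula
  \[
    V(x)*V(y)=V(x+y)\qquad(x,y\text{ blind})
  \]
  defines an operation on $(0,\infty)$. It is commutative, associative, and
  homogeneous of degree one.

  By the third part of Lemma~\ref{lem:flow}, $1*t=1$ for small $t$, and hence
  $1*t=t$ for large $t$. Therefore
  \[
    \delta=\sup\{d:1*t=1\text{ for all }0<t<d\}
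  \]
  is positive and finite. Let $\alpha\geq\beta>0$. For $t<\delta\alpha$ we have
  $\alpha*t=\alpha$, and so $(\alpha*\beta)*t=\alpha*\beta$. The definition of
  $\delta$ gives $\alpha*\beta\geq\alpha$. For $t<\delta/\alpha$ we have
  $1*(t(\alpha*\beta))=1*(t\alpha)*(t\beta)=1$. The definition of $\delta$ now
  gives $\alpha*\beta\leq\alpha$. Thus $*$ is the maximum.

  For arbitrary $x,y\neq0$, an interior $p$, and $s,t>0$, we obtain
  \[
    V(x+sp+y+tp)=\max\{V(x+sp),V(y+tp)\}.
  \]
  Letting first $s\to0$ and then $t\to0$ gives $V(x+y)=\max\{V(x),V(y)\}$.
  Finally, $\max\{V(p),tV(x)\}=V(p+tx)\to V(p)$ as $t\to0$, so $V(x)$ is finite.
\end{proof}

\subsection{Exclusivity and Uniqueness}

We have shown that at least one of the three cases holds. A mixture entropy
value satisfies independence, so $C$ is cancellative. In the other two cases it
is not. If $V(a)<V(b)$ in \eqref{eq:max}, then $b+a=b+b$. Under saturation,
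$e+ta=e+tb$ for small $t$. If \eqref{eq:max} and saturation held together, then
mixing $e$ with itself would give $V(e)=0$, and mixing $e$ with $a$ would give
$V(a)=0$ for all $a$. This contradicts nontriviality.

Let $(U',r',q')$ satisfy \eqref{eq:entropy} and represent $\succsim$. Extend
$U'$ to $C$ by
\[
  U'(ta)=t^{r'}U'(a)+q'\,\frac{t-t^{r'}}{r'-1},
\]
where the fraction is read as $-t\ln t$ if $r'=1$. By \eqref{eq:entropy} this
extension is additive. It induces a strictly increasing homomorphism from
$G=\R$ to $\R$, which must be multiplication by some $\alpha>0$. Hence $r'=r$
and $U'=\alpha U+\beta$, with $U$ as in Lemma~\ref{lem:cancel}. Substituting
into \eqref{eq:entropy} gives $q'=\alpha q+(r-1)\beta$.

Under \eqref{eq:max}, $V(a)=0$ if and only if
$a\sim\frac12a\oplus\frac12a$. If $0<V(b)\leq V(a)$, write $V(b)/V(a)$ as a
product of weights in $[1/2,1]$. Successive self-mixtures of $a$ at these
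weights produce an element indifferent to $b$. The ratio is therefore the same
in every representation. \qed

\section{Proof of Theorem~\ref{thm:saturation}}\label{app:saturation}

We use $X$ and $C$ as defined at the start of Appendix~\ref{app:main}.

\subsection{The Scale}

By saturation there is $\delta\in(0,1]$ with $se+te=(s+t)e$ whenever
$t\leq\delta s$. For arbitrary $s,t>0$, we can therefore write
$te=t_0e+\varepsilon e+\cdots+\varepsilon e$ with $t_0\leq\delta s$ and
$\varepsilon\leq\delta\min\{s,t_0\}$. Adding these terms to $se$ one at a time
shows that $se+te=(s+t)e$ always. If the relation is also saturated at $e'$,
then $e'$ is a sum of arbitrarily small multiples of itself, so $e+e'=2e$. By
symmetry $e+e'=2e'$, and hence $e=e'$.

Put $D_\mu a=\mu a+(1-\mu)e$. Then $D_\lambda D_\mu=D_{\lambda\mu}$ and
$D_\mu e=e$. By continuity the maximum in \eqref{eq:scale} exists, and
$V(D_\mu a)=\max\{1,\mu V(a)\}$. For $a\neq e$, the path $\mu\mapsto D_\mu a$ on
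$[1/V(a),1]$ is thus injective, and so it runs strictly monotonically from $e$
to $a$. It follows that $V$ maps each of $\{a\geq e\}$ and $\{a\leq e\}$ onto an
interval, strictly increasingly on the first and strictly decreasingly on the
second. In particular, $V$ is continuous.

Put $V(ta)=tV(a)$, so that
\begin{equation}\label{eq:dust}
  V(x+te)=\max\{V(x),|x|+t\}.
\end{equation}
Call $x\neq0$ \emph{visible} if $[x]\neq e$, or equivalently $V(x)>|x|$. For
visible $x$, let $W(x)=V(x)$ on the upper side and $W(x)=-V(x)$ on the lower
side. If $x+te$ is visible, then so is $x$, with the same value of $W$. Two
visible elements with the same value of $W$ differ by a multiple of $e$. Also,
if $x+te=x'+te$ is visible, then $x=x'$.

Say that a number $\alpha$ \emph{hides} a number $\beta$ if there are visible
$x,y$ with
\begin{equation}\label{eq:hide}
  W(x)=\alpha,\quad W(y)=\beta,\quad|x|+|y|<V(x),\quad x+y=x+|y|e.
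\end{equation}
This relation is invariant under scaling both numbers by a positive factor.

If $\alpha$ hides $\beta$, then $x'+y'=x'+|y'|e$ for \emph{all} visible $x',y'$
with $W(x')=\alpha$ and $W(y')=\beta$. To see this, let $x_0$ be the lighter of
$x,x'$ and $y_0$ the lighter of $y,y'$. Both sides of the last equation in
\eqref{eq:hide} are visible, so cancelling a multiple of $e$ gives
$x_0+y_0=x_0+|y_0|e$. Adding a multiple of $e$ gives the equation for $x',y'$.

\subsection{Proof of Part 1}

Let $x,y$ be visible with $|x|+V(y)<V(x)$, and put $t=V(y)-|y|$. Then
$y+te=V(y)e$, so $x+y+te=x+|y|e+te$. This element is visible, and cancelling
$te$ shows that $W(x)$ hides $W(y)$. On each nonempty side there are elements
with $V(x)=1$ and any prescribed mass in $(1/M,1)$. Hence $\alpha$ hides
$\beta$ whenever both signs occur and $0<|\beta|<(1-1/M)|\alpha|$. We obtain
\begin{equation}\label{eq:window}
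  V(y)<(1-1/M)V(x)\quad\Longrightarrow\quad x+y=x+|y|e
\end{equation}
for visible $x,y$. If $[y]=e$, then \eqref{eq:window} is trivial. If $[x]=e$,
then $V(y)<|x|$ and both sides have shape $e$ by \eqref{eq:dust}. Part~1 follows
from \eqref{eq:window} and \eqref{eq:dust}.

\subsection{Proof of Part 2}

Let $M\geq3$. For signs $\sigma,\sigma'$ of nonempty sides, let
$\delta_{\sigma\sigma'}$ be the largest $d\leq1$ such that $\sigma1$ hides
$\sigma't$ for all $t\in(0,d)$. It is positive by the previous subsection.

\emph{Step 1: $\delta_{\sigma\sigma}=1$.} By symmetry, take $\sigma=+$ and
suppose that $\delta=\delta_{++}<1$. Since $1+2\delta<3\leq M$, there is $x$
with $W(x)=1$ whose mass $k$ satisfies $k(1+2\delta)<1$. For $t<\delta$ we have
$x+tx=x+kte$. By continuity, $x+tx$ is visible for $t$ near $\delta$, and
$W(x+tx)\to1$ as $t\to\delta$.

There are $t\in[\delta,1)$ arbitrarily close to $\delta$ that are not hidden
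by~$1$. Choose one so close that $y=x+tx$ is visible and $\gamma=W(y)$ satisfies
$k(1+2t)<\min\{1,\gamma\}$. Then $\gamma\neq1$, since otherwise $y=x+kte$ and
$1$ would hide $t$. For $0<s<\delta$, the number $1$ hides both $s$ and $st$, so
\[
  y+sx=y+kse,\qquad x+sy=x+sx+stx=x+|sy|e.
\]
Both sums have mass at most $k(1+2t)$. The first equation therefore shows that
$\gamma$ hides $s$, and the second that $1$ hides $s\gamma$. Thus $1$ hides all
positive numbers below $\delta\max\{\gamma,1/\gamma\}$. This contradicts the
definition of $\delta$.

Consequently, $x+y=x+|y|e$ for visible $x,y$ on the same side with $V(y)<V(x)$,
and by continuity also when $V(y)=V(x)$. With \eqref{eq:dust}, this proves
\eqref{eq:cap} unless $a$ and $b$ lie on opposite sides.

\emph{Step 2: one side is empty.} Suppose not. If
$\delta_{+-}=\delta_{-+}=1$, take $x,y$ of mass less than $1/2$ with $W(x)=1$
and $W(y)=-1$. By continuity, $x+y$ equals both $x+|y|e$ and $y+|x|e$, which lie
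on opposite sides. This is impossible, so by symmetry we may assume
$\delta=\delta_{+-}<1$.

Choose $x,y$ with $W(x)=1$, $W(y)=-1$, and a common mass $k$ with
$k(1+2\delta)<1$. Put $z_t=x+ty$. Let $F(t)=V(z_t)$ if $[z_t]\geq e$, and
$F(t)=|z_t|$ otherwise. Then $F$ is continuous and $F(\delta)=1$.

Suppose $t\geq\delta$ and $F(t)>k(1+2t)$. Then $z_t$ is on the upper side. For
$0<s<t$, Step~1 gives $ty+sy=ty+kse$, so $z_t+sy=z_t+kse$. The mass of this sum
is less than $F(t)$, so $F(t)$ hides $-s$. By the definition of $\delta<1$, it
follows that $F(t)\geq t/\delta$.

The closed sets $\{t:F(t)\leq k(1+2t)\}$ and $\{t:F(t)\geq t/\delta\}$ therefore
cover $[\delta,\infty)$. They are disjoint there, because
$k(1+2t)\leq k(1+2\delta)t/\delta<t/\delta$. The second contains $\delta$, so it
contains all of $[\delta,\infty)$. Thus $[z_t]>e$ for all $t\geq\delta$, which
contradicts $[z_t]\to[y]<e$.

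\subsection{Proof of Part 3}

Fix $M\in(1,3)$ and put $c=\max\{1,2/M\}$. Then $c<1+1/M$ and
$c(cM-1)/2=\max\{1/M,(M-1)/2\}<1$. Choose $\varepsilon>0$ so small that
$d=(c+\varepsilon)/(1-\varepsilon)$ satisfies
\begin{equation}\label{eq:eps}
  d<1+1/M,\qquad d(dM-1)/2<1-\varepsilon.
\end{equation}
Let $f:[0,1]\to[1,c+\varepsilon]$ be continuous and equal to $1$ on
$[0,1-\varepsilon]$. For $\alpha\geq\beta\geq0$ with $\alpha>0$, define
$\alpha*\beta=\beta*\alpha=\alpha f(\beta/\alpha)$. Call the two numbers
\emph{close} if $\beta>(1-\varepsilon)\alpha$. If they are close, then
$\alpha\leq\alpha*\beta\leq d\beta$. If they are not, then
$\alpha*\beta=\alpha$. In either case $\alpha*\beta\leq\alpha+\beta$.

On $\Sset=[1,M]$ with its usual order, we can thus define
\[
  \mu a\oplus(1-\mu)b=\max\{1,(\mu a)*((1-\mu)b)\},
\]
where the products on the right are products of real numbers. The first two
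mixture identities and Axioms~\ref{ax:order}--\ref{ax:sub} are immediate.

For associativity, take $a_1,a_2,a_3\in\Sset$ and positive weights $m_i$ with
sum $1$. (If a weight is zero, the first two identities suffice.) Put
$v_i=m_ia_i\leq Mm_i$ and $w=\max\{m_1+m_2,v_1*v_2\}$. Mixing $a_1$ with $a_2$
first gives $\max\{1,w*v_3\}$. It suffices to show that this is symmetric in the
three indices, and we claim that
\begin{equation}\label{eq:triple}
  \max\{1,w*v_3\}=\max\{1,v_1*v_2,v_1*v_3,v_2*v_3\}.
\end{equation}

If $dv_3\leq1$, then $\max\{1,\alpha*v_3\}=\max\{1,\alpha\}$ for every $\alpha$,
and both sides equal $\max\{1,v_1*v_2\}$.

Suppose $dv_3>1$ and, without loss of generality, $v_2\leq v_1$. Then
$m_1+m_2=1-m_3<(dM-1)v_3/M$, so $v_1+v_2<(dM-1)v_3$. Using $1/M\leq d/2$ and
\eqref{eq:eps}, we get
\[
  m_1+m_2<(1-\varepsilon)v_3,\qquad dv_2<(1-\varepsilon)v_3.
\]
In particular, $v_2*v_3=v_3$. If $v_1$ and $v_2$ are close, then
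$v_1\leq w<(1-\varepsilon)v_3$, and both sides of \eqref{eq:triple} equal
$\max\{1,v_3\}$. If they are not close, then $w=\max\{m_1+m_2,v_1\}$. Either
$w=v_1$, or both numbers are below $(1-\varepsilon)v_3$. Hence $w*v_3=v_1*v_3$,
and both sides equal $\max\{1,v_1*v_3\}$. This proves \eqref{eq:triple}.

If $\mu a$ and $1-\mu$ are close, then \eqref{eq:eps} gives
$(\mu a)*(1-\mu)\leq(1-\mu)+\mu a/M\leq1$. So in all cases
$\mu a\oplus(1-\mu)1=\max\{1,\mu a\}$. The order is therefore saturated at
$e=1$, with $V(a)=a$ and height $M$.

The restriction of $f$ to $[1-\varepsilon/2,1]$ may be any continuous function
into $(c,c+\varepsilon]$. For $(1-\mu)/\mu$ in this interval,
\[
  V(\mu M\oplus(1-\mu)M)=\mu Mf((1-\mu)/\mu)>\max\{1,\mu M\}.
\]
This violates \eqref{eq:cap}. Since $V$ is determined by the mixture operation
and the relation, different restrictions give nonisomorphic structures. \qed

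\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
  The first statement implies the second by Theorem~\ref{thm:main}. Conversely,
  \eqref{eq:entropy} and \eqref{eq:max} are continuous in $\mu$ and depend on
  $a,b$ only through their values. So the axioms hold, and
  Theorem~\ref{thm:main} excludes saturation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pair}]
  The third statement implies the second. The second implies the first for any
  pair $a\succ a'$. Under the first, no $z\neq0$ satisfies $z+a=z+a'$.
  Lemmas~\ref{lem:dichotomy} and~\ref{lem:cancel} then give the third.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renyi}]
  The second statement implies the first by the formulas for $R_r$. Under the
  first, the order induced by $\tau$ is nontrivial and satisfies
  Axioms~\ref{ax:order}--\ref{ax:sub}.

  Suppose it is saturated at $e$, and let $x_n=nu_n\in C$ be the sum of $n$
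  copies of $u_1$. Since $V(x_n)\geq n$, \eqref{eq:window} gives
  $x_{n+1}=x_n+e$ for all large $n$. By \eqref{eq:dust}, $u_n\sim e$ for all
  large $n$, contrary to assumption.

  In the other two cases of Theorem~\ref{thm:main}, induction on the length of
  $p$ gives, respectively,
  \begin{equation}\label{eq:onP}
    U(p)=U(u_1)+\bigl(q-(r-1)U(u_1)\bigr)H_r(p),\qquad
    V(p)=V(u_1)\max_ip_i.
  \end{equation}
  The entropy $H_r$ is a strictly increasing function of $R_r$, and
  $u_2\succ u_1$. Hence $\tau=T\circ R_r$ with $r\in(0,\infty]$ and $T$ strictly
  increasing. The range of $\tau$ is an interval, so $T$ is continuous.
\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}

\emph{Necessity.} Suppose that $\Lambda$ consists of powers of $\lambda$. Let
$g(t)=t\sin^2(\pi\ln t/\ln\lambda)$ with $g(0)=0$, and order $\mathscr{P}$ by
$\sum_ig(p_i)$. Axioms~\ref{ax:order} and~\ref{ax:cont} hold. For
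$\mu\in\Lambda$ we have $g(\mu t)=\mu g(t)$, which gives \eqref{eq:indep}. The
value of $u_n$ is $\sin^2(\pi\ln n/\ln\lambda)$. This sequence has both $0$ and
$1$ as limit points, so it is not monotone. By \eqref{eq:onP}, every mixture
entropy on $\mathscr{P}$ is monotone along $u_n$.

\emph{Sufficiency.} A subgroup of the multiplicative group $(0,\infty)$ is
cyclic or dense. By assumption, the subgroup $\Gamma$ generated by $\Lambda$ is
dense. We first show that \eqref{eq:indep} holds for each
$\mu\in\Gamma\cap(0,1)$.

Since the mixture identities are equalities, we can build the monoid $C$ from
$\Sset$ itself, and compare elements of equal mass by their shapes. The
hypothesis then says that the comparison of two elements of mass $s$ is
unchanged by adding a common element that raises the mass to $s/\lambda$, for
any $\lambda\in\Lambda$.

Put $x=\mu a$, $x'=\mu a'$, and $y=(1-\mu)b$. Choose
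$\lambda_i,\kappa_j\in\Lambda$ with
\[
  m:=\frac{\mu}{\lambda_1\cdots\lambda_n}=\frac{1}{\kappa_1\cdots\kappa_l}.
\]
Let $s_1,\ldots,s_n$ be the successive increments of the sequence
$\mu,\mu/\lambda_1,\ldots,m$, and let $t_1,\ldots,t_l$ be those of
$1,1/\kappa_1,\ldots,m$. By appending one element of $\Lambda$ to both lists
often enough, we may assume that $l\geq1$ and $s_n>1-\mu$. Put $s'_i=s_i$ for
$i<n$ and $s'_n=s_n-(1-\mu)$. Then $\sum_is'_i=\sum_jt_j=m-1$. Define
\[
  z_{ij}=\frac{s'_it_j}{m-1}\,b,\qquad z=\sum_{i,j}z_{ij}.
\]
Row $i$ of this array has mass $s'_i$, and column $j$ has mass $t_j$. Adding the
rows one at a time, with $y$ included in the last row, shows that
\[
  x\succsim x'\quad\Longleftrightarrow\quad x+y+z\succsim x'+y+z.
\]
Adding the columns one at a time shows that
\[
  x+y\succsim x'+y\quad\Longleftrightarrow\quad x+y+z\succsim x'+y+z.
\]
Together these prove \eqref{eq:indep} at $\mu$.

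If $a\sim a'$, the continuous paths $\mu a\oplus(1-\mu)b$ and
$\mu a'\oplus(1-\mu)b$ in $\Sset/{\sim}$ now agree on a dense set of weights,
and hence everywhere. So Axiom~\ref{ax:sub} holds.

A trivial relation is represented by $U=0$ with $q=0$. Otherwise take
$a\succ a'$ and pass to the monoid built from $\Sset/{\sim}$. If $z+a=z+a'$ for
some $z\neq0$, we can add further mass to $z$ until $1/(1+|z|)\in\Gamma$. This
contradicts \eqref{eq:indep} at that weight. By Lemmas~\ref{lem:dichotomy}
and~\ref{lem:cancel}, $\succsim$ is a mixture entropy value. \qed

\end{document}
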